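\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,hmargin=2.8cm,vmargin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\veps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Vx}{V_{\mathrm{ext}}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\title{A Short Derivation of the Local Hartree Dynamics\\
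for Extended Fermi Gases at High Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fresta, Porta and Schlein on the local validity of the Hartree equation for dense pseudo-relativistic Fermi gases in arbitrarily large domains. The proof stays at zero temperature and does not use the fluctuation dynamics. It rests on a Gronwall estimate for centered local particle numbers. The semiclassical structure of the initial state enters through one Hilbert--Schmidt bound, which follows from the $f$-sum rule. We obtain the same rate and the same time dependence as in the original theorem, while using its hypotheses only at the point where the observable is centered.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a gas of pseudo-relativistic fermions in $\R^3$, with large density $\varrho$ and arbitrary volume. Setting $\veps\simeq\varrho^{-1/3}$, the wave function of $N$ particles evolves according to $i\veps\partial_t\psi_t=H_N\psi_t$, where
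\begin{equation}\label{eq:HN}
H_N=\sum_{i=1}^N\sqrt{1-\veps^2\Delta_{x_i}}+\veps^3\sum_{i<l}^N V(x_i-x_l)\;.
\end{equation}
The gas is prepared close to the Slater determinant associated with $\omega=\chi(H\le\mu)$, the Fermi projection of a one-particle Hamiltonian $H=\sqrt{1-\veps^2\Delta}+\Vx$, and the trap $\Vx$ is removed at time zero. For small $\veps$, the reduced one-particle density matrix $\gamma_t^{(1)}$ of $\psi_t$ should then follow the solution of the Hartree equation
\begin{equation}\label{eq:hartree}
i\veps\partial_t\omega_t=\big[\sqrt{1-\veps^2\Delta}+\veps^3V*\varrho_t\,,\,\omega_t\big]\;,\qquad \varrho_t(x)=\omega_t(x;x)\;,\qquad\omega_0=\omega\;.
\end{equation}

Most rigorous results of this kind concern the mean-field regime $N=\veps^{-3}$, in which the volume is of order one. For non-relativistic particles, the Vlasov equation was derived in \cite{NS,Sp} and the Hartree equation in \cite{EESY,BPS,PP}. Mixed states were treated in \cite{BJPSS}, and the relativistic dispersion in \cite{BPS2}. Starting with \cite{BPS}, a central role has been played by semiclassical bounds on commutators of $\omega$; proofs of such bounds for equilibrium states can be found in \cite{FM,CL,CLLS}. Extended gases, with $N$ independent of $\veps$, were studied by Fresta, Porta and Schlein. In \cite{FPS1} they proved convergence in a global Hilbert--Schmidt sense. In \cite{FPS2} they proved the local estimate
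\begin{equation}\label{eq:intro}
\big|\tr\,\cO_z(\gamma^{(1)}_t-\omega_t)\big|\le C\exp(c\exp(c|t|))\,\veps^{-3+\delta}
\end{equation}
for functions $\cO_z$ localized around $z\in\R^3$, with constants independent of the volume. Here $\veps^{-3+\delta}$, $0<\delta\le1$, bounds the initial density of excitations, and $H$ is assumed to obey a local Weyl-type estimate.

To our knowledge, the proof in \cite{FPS2} is the only one available. It counts the excitations of a quasi-free state locally. This requires trace-norm commutator bounds with fast off-diagonal decay, which are not expected to hold for $\omega$. The Fermi projection is therefore replaced by a Fermi--Dirac distribution at temperature of order $\veps$, for which these bounds are obtained from contour integrals and resolvent expansions. The generator of the fluctuation dynamics is then estimated term by term on a doubled Fock space. Finally, the temperature is removed, both in the many-body and in the Hartree evolution.

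In this paper we prove (\ref{eq:intro}) without any of these steps. We do not count excitations at positive times, and we work instead with the centered observables
\begin{equation}\label{eq:X}
X_t(A):=d\Gamma(A)-\tr\,A\omega_t\;.
\end{equation}
Write $V=g*f$, and let $g_y,f_y$ denote the translates of $g,f$. If $A$ is transported by the Hartree flow, the time derivative of $X_t(A)$ along the many-body evolution is, up to a small error, an integral over $y$ of the products $i\veps^2\,d\Gamma([g_y,A])\,X_t(f_y)$. In the mean-field regime the factor in front of $X_t(f_y)$ is bounded, and Gronwall's lemma applies. This is the strategy of Golse and Paul \cite{GP}, a quantum version of Dobrushin's argument \cite{Do}, and it is the closest precedent for our proof. For an extended gas, the same factor is controlled only by a local number of particles. This operator is unbounded, and the hypotheses give information only on its expectation. We overcome this problem with three observations.
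\begin{itemize}
\item[(i)] It is enough to show $\|X_t(\cO_z)\psi_t\|\le C_t\|\cM\xi\|$ for \emph{all} initial excitation vectors $\xi$, where $\cM$ counts excitations near $z$. Operator monotonicity of the square root then gives a bound involving only $\jb{\xi,\cM\xi}$.
\item[(ii)] Since we estimate a norm, we can multiply Duhamel's formula from the left by the projection onto configurations with $O(\veps^{-3})$ particles near the observable. This makes the problematic factor bounded. The other configurations are controlled directly, because the velocity of the particles is bounded.
\item[(iii)] To start the Gronwall argument, we only need $\|[\omega_t,F]\|_\HS\le C_t\veps^{-1}$ for localized functions $F$. No off-diagonal decay is required, and this bound follows at zero temperature from the $f$-sum rule.
\end{itemize}

Several of our tools are borrowed. The factorization of $V$ and the propagation of polynomial weights along the Hartree flow appear in \cite{FPS1,FPS2}, and Lemma \ref{lem:initial} is a weighted variant of bounds on quadratic operators from \cite{BPS}. Proposition \ref{prop:egorov} is an Egorov estimate in the commutator norms of Beals \cite{Be}. The bound (\ref{eq:comm1}) is a simple instance of the operator Lipschitz estimates of \cite{NP}. Energies near and far from the Fermi level are separated also in \cite{FM,CL}; for the latter we use the classical sum rule of Thomas, Reiche and Kuhn. Lemma \ref{lem:number} uses a Combes--Thomas conjugation \cite{CT}; for propagation bounds in the bosonic mean-field problem, see \cite{LRZ}. Apart from standard facts on self-adjointness and well-posedness, the only result we quote is the Heinz inequality, stated in Section \ref{sec:fluct}.

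In Section \ref{sec:result} we fix the setting and state the theorem of \cite{FPS2}, together with the stronger Theorem \ref{thm:point} from which we deduce it. Section \ref{sec:one} contains the one-particle estimates, and Section \ref{sec:many} the many-body argument. Two elementary lemmas are proved in Appendices \ref{app:density} and \ref{app:comm}.

\section{Effective dynamics of approximate Slater determinants}\label{sec:result}

\subsection{Fock space formalism}

Let $\mathcal F$ be the fermionic Fock space over $\mathfrak h=L^2(\R^3)$, with creation and annihilation operators $a^*(f)$, $a(f)$, whose norms equal $\|f\|$. The second quantization $d\Gamma(A)$ of an operator $A$ on $\mathfrak h$ acts on each sector as $\sum_iA_i$, where $A_i$ acts on the $i$-th particle. For any orthonormal basis $(e_l)$ we have
\begin{equation}\label{eq:dG}
d\Gamma(AB^*)=\sum_l a^*(Ae_l)\,a(Be_l)\;.
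\end{equation}
Moreover, $[d\Gamma(A),d\Gamma(B)]=d\Gamma([A,B])$, and $d\Gamma(A)\le\tr A$ if $A\ge0$. We will also need the following bound.

\begin{lemma}\label{lem:dG}
If $b,B$ are bounded operators on $\mathfrak h$ and $\|b\|\le1$, then
\[
\|d\Gamma(b^*Bb)\phi\|\le\|B\|\,\|(d\Gamma(b^*b)+1)\phi\|\;.
\]
\end{lemma}
\begin{proof}
Let $\|B\|=1$ and expand the square of the left-hand side. A term with particles $i\ne l$ equals $\jb{b_ib_l\phi,B_i^*B_l\,b_ib_l\phi}$, which is at most $\|b_ib_l\phi\|^2$ in modulus. A term with $i=l$ is at most $\|b_i\phi\|^2$. The sum is therefore bounded by $\jb{\phi,(d\Gamma(b^*b)^2+d\Gamma(b^*b))\phi}$.
\end{proof}

Throughout, $0<\veps\le1$, $P=-i\veps\nabla$ and $T=T(P)=\sqrt{1+P^2}$. The interaction $V$ is a real Schwartz function. It is even, as is needed for (\ref{eq:HN}) to be symmetric under permutations. The Hamiltonian on $\mathcal F$ is $\cH=\bigoplus_NH_N$.

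\subsection{Main result}

Let $\Vx\ge0$ be smooth and confining, that is, $\Vx(x)\to\infty$ as $|x|\to\infty$, and let all its derivatives of order at least two be bounded. The operator $H=T+\Vx$ is essentially self-adjoint on Schwartz functions, it has compact resolvent, and it commutes with complex conjugation. Hence $\omega=\chi(H\le\mu)$ has finite rank. Set $u=1-\omega$. As in \cite{FPS2}, let $R$ be the Bogoliubov transformation built from real eigenfunctions of $H$. It is unitary, it maps the vacuum to the Slater determinant with reduced density $\omega$, and
\begin{equation}\label{eq:R}
R^*a(f)R=a(uf)+a^*(\omega\bar f)\;.
\end{equation}
Given $\xi\in\mathcal F$, we set $\psi=R\xi$ and $\psi_t=e^{-i\cH t/\veps}\psi$. We denote by $\gamma^{(1)}_t$ the reduced one-particle density matrix of $\psi_t$, and by $\omega_t$ the solution of (\ref{eq:hartree}). Locality is measured with the weights $\W_z^{(n)}(x)=(1+|x-z|^{4n})^{-1}$. The observables are translates $\cO_z(x)=\cO(x-z)$ of a function $\cO\in L^1(\R^3)$ with
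\begin{equation}\label{eq:O}
\big\|(1+|\cdot|)\,\partial^\alpha\widehat{\cO}\big\|_{L^1}\le K\qquad\text{for }|\alpha|\le\ell\;.
\end{equation}

\begin{assumption}[Local Weyl Estimate]\label{ass:weyl}
For some $\beta=O(\veps^{-1})$ and all sufficiently large integers $n,m$,
\[
\sup_{z\in\Lambda}\Big\|\frac{1}{(\beta(H-\mu))^{2m}+1}\,\W_z^{(n)}\Big\|_{\tr}\le C\veps^{-2}\;.
\]
\end{assumption}

The following is Theorem 2.3 in the arXiv version of \cite{FPS2}.

\begin{theorem}[Local Convergence to the Hartree Dynamics]\label{thm:main}
Let Assumption \ref{ass:weyl} hold in a bounded domain $\Lambda\subset\R^3$, and let $0<\delta\le1$. Suppose that $\|\xi\|=1$ and that, for all sufficiently large $n$,
\begin{equation}\label{eq:xi}
\sup_{z\in\R^3}\jb{\xi,d\Gamma(\W^{(n)}_z)\xi}\le C\veps^{-3}\;,\qquad
\sup_{z\in\Lambda}\jb{\xi,d\Gamma(\W^{(n)}_z)\xi}\le C\veps^{-3+\delta}\;,
\end{equation}
with $C$ independent of $\Lambda$. Let (\ref{eq:O}) hold with $\ell$ sufficiently large. Then (\ref{eq:intro}) holds, with constants independent of $\Lambda$ and $\veps$, for all $t\in\R$ and all $z\in\Lambda$ such that $B_{\veps^{-\delta}|t|}(z)\subset\Lambda$.
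\end{theorem}

We will prove a stronger statement, in which the domain $\Lambda$ does not appear.

\begin{theorem}[Local Convergence from Hypotheses at One Point]\label{thm:point}
Fix $z\in\R^3$ and an integer $n\ge6$. Suppose that (\ref{eq:O}) holds with $\ell=16n$, and that
\begin{equation}\label{eq:window}
\tr\,\W^{(n)}_z\,\chi(|H-\mu|\le\veps)\le K\veps^{-2}\;.
\end{equation}
Then, for all normalized $\xi\in\mathcal F$ and all $t\in\R$,
\begin{equation}\label{eq:point}
\big\langle\psi_t,|X_t(\cO_z)|\,\psi_t\big\rangle\le C\exp(c\exp(c|t|))\Big(\jb{\xi,d\Gamma(\W_z^{(n)})\xi}+\veps^{-2}\Big)\;.
\end{equation}
The constants depend only on $n$, $K$, $\mu$, $V$ and on $\|\partial^\alpha\Vx\|_\infty$ for $2\le|\alpha|\le5$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $m$ and $n\ge6$ for which the hypotheses hold. Since $\beta\veps\le C$, we have $\chi(|H-\mu|\le\veps)\le C((\beta(H-\mu))^{2m}+1)^{-1}$. Hence (\ref{eq:window}) holds for every $z\in\Lambda$, with $K$ independent of $z$. Now $\tr\,\cO_z(\gamma_t^{(1)}-\omega_t)=\jb{\psi_t,X_t(\cO_z)\psi_t}$, and $X_t(\cO_z)$ is a multiplication operator. The claim follows from (\ref{eq:point}), from the second bound in (\ref{eq:xi}) and from $\veps^{-2}\le\veps^{-3+\delta}$.
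\end{proof}

\begin{remark}
\begin{itemize}
\item[(i)] The first bound in (\ref{eq:xi}) and the condition $B_{\veps^{-\delta}|t|}(z)\subset\Lambda$ have not been used. The reason is that $\W_z^{(n)}$ has a polynomial tail. A hypothesis at $z$ thus implies the same hypothesis at any point $y$, with a loss polynomial in $|y-z|$, and our Gronwall argument tolerates this loss.
\item[(ii)] Appendix B of \cite{FPS2} uses a bound for $\nabla\Vx$ on $\Lambda$. Thanks to Lemma \ref{lem:density}, no such bound enters our constants.
\end{itemize}
\end{remark}

\section{Bounds for the Hartree dynamics}\label{sec:one}

From now on we assume the hypotheses of Theorem \ref{thm:point} and, after a translation, that $z=0$. We fix $\tau>0$ and consider times in $[-\tau,\tau]$. The letters $C,c$ denote constants as in Theorem \ref{thm:point}, and $C_\tau$ denotes a quantity of the form $\exp(Ce^{c\tau})$. All of them may change from line to line.

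\subsection{Weighted commutator norms}

With $\jb{x}=(1+|x|^2)^{1/2}$, we define
\[
\theta_y(x):=\jb{x-y}^{-2}\;,\qquad w_y:=\theta_y^{\,n}\;,\qquad w:=w_0\;.
\]
We will use that $w^2\le\W_0^{(n)}$, that $w_y\le C\jb{y}^{2n}w$, and that $\jb{x-y}^{-1}\jb{x-y'}^{-1}\le C\jb{y-y'}^{-1}$.

Let $(Z_1,\dots,Z_6)=(x,P)$ and $D_lA=\frac i\veps[Z_l,A]$, where commutators are understood as forms on Schwartz functions. The derivations $D_l$ commute with each other. On a function of $x$ or a function of $P$, each of them acts as zero or, up to a sign, as a partial derivative. Set
\[
\|A\|_r:=\sum_{|\alpha|\le r}\|D^\alpha A\|\;,\qquad\|A\|_{y,j,r}:=\big\|\theta_y^{-j}A\,\theta_y^{-j}\big\|_r\;.
\]
We only need $r\le3$ and $1\le j\le4n$. By the Leibniz rule, $\|AB\|_r\le C\|A\|_r\|B\|_r$.

For a polynomial $Q$ we have the finite expansion
\begin{equation}\label{eq:expansion}
T(P)Q(x)=\sum_\alpha\frac{(-i\veps)^{|\alpha|}}{\alpha!}(\partial^\alpha Q)(x)\,(\partial^\alpha T)(P)\;.
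\end{equation}
Take $Q=\theta_y^{-j}$. The functions $Q^{-1}\partial^\alpha Q$ and $\partial^\alpha T$, $\alpha\ne0$, are bounded together with all their derivatives. Therefore
\begin{equation}\label{eq:S}
\theta_y^j\,T\,\theta_y^{-j}=T+\veps S\;,\qquad\|S\|_r\le C\;,
\end{equation}
for an operator $S$ depending on $y$ and $j$. This is where the boundedness of the velocity $\nabla T$ enters. From (\ref{eq:S}) and its adjoint we get
\begin{equation}\label{eq:TA}
\big[T,\theta_y^jA\theta_y^j\big]=\theta_y^j\big([T,A]+\veps S^*A-\veps AS\big)\theta_y^j\;.
\end{equation}

The next two lemmas are proved in Appendices \ref{app:density} and \ref{app:comm}, respectively. We write $\|F\|_{C^r}=\sum_{|\alpha|\le r}\|\partial^\alpha F\|_\infty$.

\begin{lemma}[Bounded Density]\label{lem:density}
For all $y\in\R^3$,
\[
\tr\,\theta_y^2\,\omega\le C\veps^{-3}\;,\qquad(1+|\nabla\Vx(y)|)\,\tr\,\theta_y^4\,\omega\le C\veps^{-3}\;.
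\]
\end{lemma}

\begin{lemma}[Commutators with Regular Functions]\label{lem:comm}
For any bounded operator $A$,
\begin{align}
\|[F(x),A]\|_r+\|[F(P),A]\|_r&\le C\veps\,\|F\|_{C^{r+4}}\,\|A\|_{r+1}\;,\label{eq:comm1}\\
\|\theta_y^j[F(x),A]\theta_y^j\|_r&\le C\veps\,\|\theta_y^jF\|_{C^{r+4}}\,\|A\|_{r+1}\;,\label{eq:comm2}\\
\|[T,A]\|_r&\le C\veps\,\|A\|_{r+2}\;.\label{eq:comm3}
\end{align}
\end{lemma}

\subsection{Propagation of localized observables}

Let $\Phi_t=\veps^3V*\varrho_t$ and $h_t=T+\Phi_t$. Let $U(t;s)$ be the unitary propagator defined by $i\veps\partial_tU(t;s)=h_tU(t;s)$ and $U(s;s)=1$, so that $\omega_t=U(t;0)\,\omega\,U(0;t)$.

\begin{proposition}[Propagation of Locality and Regularity]\label{prop:egorov}
There is $L=Ce^{c\tau}$ such that, for all $y\in\R^3$, $|s|,|t|\le\tau$ and $r\le3$,
\begin{equation}\label{eq:egorov}
\|U(s;t)AU(t;s)\|_{y,j,r}\le e^{L|t-s|}\,\|A\|_{y,j,r}\;.
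\end{equation}
Moreover,
\begin{equation}\label{eq:weight}
U(0;t)\,\theta_y^{2j}\,U(t;0)\le e^{c|t|}\,\theta_y^{2j}\;,\qquad\tr\,\theta_y^2\,\omega_t\le Ce^{c|t|}\veps^{-3}\;.
\end{equation}
\end{proposition}

\begin{proof}
Let $\|A\|_{y,j,r}<\infty$ and write $U(s;t)AU(t;s)=\theta_y^j\widetilde A_s\theta_y^j$. For fixed $\veps$, the norm $\|\widetilde A_s\|_r$ is locally bounded in $s$. Indeed, (\ref{eq:expansion}) also holds with $e^{-isT/\veps}$ in place of $T$. Thus $\|\theta_y^{\pm j}e^{-isT/\veps}\theta_y^{\mp j}\|_r$ is locally bounded, and the Dyson series in $\Phi$ for $\theta_y^{\pm j}U(s;t)\theta_y^{\mp j}$ converges in $\|\cdot\|_r$.

By (\ref{eq:TA}) and the Leibniz rule, for $|\alpha|\le r$,
\[
i\veps\partial_sD^\alpha\widetilde A_s=[h_s,D^\alpha\widetilde A_s]+\sum_{0\ne\alpha'\le\alpha}\binom{\alpha}{\alpha'}\big[D^{\alpha'}h_s,D^{\alpha-\alpha'}\widetilde A_s\big]+\veps D^\alpha\big(S^*\widetilde A_s-\widetilde A_sS\big)\;.
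\]
The first term on the right generates a unitary conjugation, which preserves the operator norm. The last term has norm at most $C\veps\|\widetilde A_s\|_r$.

For $r=0$ the sum is empty, and Gronwall's lemma gives $\|\widetilde A_s\|\le e^{c|t-s|}\|\widetilde A_t\|$. Choosing $A=\theta_y^{2j}$ and using Lemma \ref{lem:density}, we obtain (\ref{eq:weight}). Since the derivatives of $V$ are bounded by multiples of $\theta_0^2$, it follows that $\|\Phi_s\|_{C^7}\le Ce^{c\tau}$.

For $1\le r\le3$, each $D^{\alpha'}h_s$ in the sum is therefore a function of $P$ or a function of $x$, with $C^4$ norm at most $Ce^{c\tau}$. By (\ref{eq:comm1}), the sum has norm at most $Ce^{c\tau}\veps\|\widetilde A_s\|_r$. Gronwall's lemma now gives (\ref{eq:egorov}).
\end{proof}

\subsection{Local semiclassical structure at zero temperature}

\begin{proposition}[Hilbert--Schmidt Commutator Bound]\label{prop:HS}
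For all $y,k\in\R^3$, $|t|\le\tau$ and $1\le j\le7$,
\[
\big\|[\omega_t,w_y^j\,e^{ik\cdot x}]\big\|_\HS\le C_\tau\jb{y}^{2n}\jb{k}\,\veps^{-1}\;.
\]
\end{proposition}

\begin{proof}
We first treat $j=1$ and $|k|\le1$. Set $F=w_ye^{ik\cdot x}$ and $A=U(0;t)FU(t;0)$, so that $\|[\omega_t,F]\|_\HS=\|[\omega,A]\|_\HS$.

\paragraph{The sum rule.} Let $A_{li}$ be the matrix elements of $A$ in an eigenbasis of $H$. Denote the eigenvalues by $\lambda_i$, and let $n_i=\chi(\lambda_i\le\mu)$. We will see below that $G:=[H,A]$ is bounded. Hence
\[
\tr\,\omega[A^*,G]=\tr\,[\omega,A^*]G=\sum_{i,l}(n_i-n_l)(\lambda_l-\lambda_i)|A_{li}|^2=\sum_{n_i\ne n_l}|\lambda_l-\lambda_i|\,|A_{li}|^2\;.
\]
On the other hand, $\|[\omega,A]\|_\HS^2=\sum_{n_i\ne n_l}|A_{li}|^2$. In this sum, either $|\lambda_l-\lambda_i|>\veps$ or $|\lambda_i-\mu|\le\veps$. Therefore
\begin{equation}\label{eq:sumrule}
\|[\omega,A]\|_\HS^2\le\tr\,A^*A\,\chi(|H-\mu|\le\veps)+\veps^{-1}\tr\,\omega[A^*,G]\;.
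\end{equation}
By (\ref{eq:weight}), $A^*A\le e^{c\tau}w_y^2\le C_\tau\jb{y}^{4n}\W_0^{(n)}$. By (\ref{eq:window}), the first term on the right of (\ref{eq:sumrule}) is thus at most $C_\tau\jb{y}^{4n}\veps^{-2}$.

\paragraph{The double commutator.} Since $n\ge6$, we have $\|F\|_{y,3,3}\le C$. By (\ref{eq:egorov}), $A=\theta_y^3\widetilde A\theta_y^3$ with $\|\widetilde A\|_3\le C_\tau$. From (\ref{eq:TA}) and (\ref{eq:comm3}) we get $\|[T,A]\|_{y,2,1}\le C_\tau\veps$. For the potential, let $v=\Vx-\Vx(y)$ and $b_y=1+|\nabla\Vx(y)|$. Taylor's formula gives $\|\theta_yv\|_{C^5}\le Cb_y$, so that (\ref{eq:comm2}) implies
\[
\|[\Vx,A]\|_{y,2,1}=\|\theta_y[v,\widetilde A]\theta_y\|_1\le C_\tau\veps\,b_y\;.
\]
Hence $\|G\|_{y,2,1}\le C_\tau\veps\,b_y$. Next, we write
\[
[A^*,G]=U(0;t)\,\big[\bar F,\,U(t;0)\,G\,U(0;t)\big]\,U(t;0)\;.
\]
We apply (\ref{eq:egorov}) to the inner conjugation, (\ref{eq:comm1}) to the commutator with the function $\bar F$, which commutes with the weights, and (\ref{eq:egorov}) again to the outer conjugation. The result is $\|[A^*,G]\|_{y,2,0}\le C_\tau\veps^2b_y$. By Lemma \ref{lem:density},
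\[
\tr\,\omega[A^*,G]\le C_\tau\veps^2\,b_y\tr\,\theta_y^4\,\omega\le C_\tau\veps^{-1}\;.
\]
Together with (\ref{eq:sumrule}), this proves the claim for $j=1$ and $|k|\le1$.

\paragraph{Conclusion.} For all $j$ and $k$ we have
\begin{equation}\label{eq:leibniz}
[\omega_t,w_y^je^{ik\cdot x}]=[\omega_t,w_y^j]\,e^{ik\cdot x}+w_y^j\,[\omega_t,e^{ik\cdot x}]\;.
\end{equation}
Taking $j=1$, we find that $\sigma(k):=\|w_y[\omega_t,e^{ik\cdot x}]\|_\HS\le C_\tau\jb{y}^{2n}\veps^{-1}$ for $|k|\le1$. By the Leibniz rule, $\sigma(k+k')\le\sigma(k)+\sigma(k')$, so the same bound holds for all $k$ with an additional factor $\jb{k}$. Since $\|[\omega_t,w_y^j]\|_\HS\le j\|[\omega_t,w_y]\|_\HS$, the proposition follows from (\ref{eq:leibniz}).
\end{proof}

\section{Proof of Theorem \ref{thm:point}}\label{sec:many}

\subsection{Fluctuations of local observables}\label{sec:fluct}

We measure the initial excitations near the origin with the operator
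\[
\cM:=d\Gamma(uw^2u)+d\Gamma(\omega w^2\omega)+\veps^{-2}\;,
\]
whose three summands are non-negative and commute. We call a vector in $\mathcal F$ \emph{finite} if only finitely many of its components are non-zero. Finite vectors form a core for $\cM$, and they are mapped to finite vectors by $R$ and by $e^{-i\cH t/\veps}$.

\begin{proposition}[Growth of Local Fluctuations]\label{prop:growth}
For all finite $\xi$ and all $|t|\le\tau$,
\[
\|X_t(\cO)\,e^{-i\cH t/\veps}R\xi\|\le C_\tau\|\cM\xi\|\;.
\]
\end{proposition}

This bound implies the theorem by the Heinz inequality \cite{He}: if $Y,Z\ge0$ are self-adjoint, $\mathrm{Dom}(Z)\subset\mathrm{Dom}(Y)$ and $\|Y\xi\|\le\|Z\xi\|$ on $\mathrm{Dom}(Z)$, then $\mathrm{Dom}(Z^{1/2})\subset\mathrm{Dom}(Y^{1/2})$ and $\|Y^{1/2}\xi\|\le\|Z^{1/2}\xi\|$ on $\mathrm{Dom}(Z^{1/2})$.

\begin{proof}[Proof of Theorem \ref{thm:point}]
Let $\tau=|t|$ and $Y=R^*e^{i\cH t/\veps}|X_t(\cO)|e^{-i\cH t/\veps}R$. By Proposition \ref{prop:growth}, $\|Y\xi\|\le C_\tau\|\cM\xi\|$ on a core of $\cM$, and hence on its domain. The Heinz inequality gives $Y\le C_\tau\cM$ in the sense of forms. Since $w\omega=\omega w+[w,\omega]$ and $wu=uw-[w,\omega]$, we have
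\[
uw^2u+\omega w^2\omega\le2w^2+4\,\big|[w,\omega]\big|^2\;.
\]
By Proposition \ref{prop:HS} at time zero, it follows that
\[
\cM\le2\,d\Gamma(w^2)+4\|[w,\omega]\|_\HS^2+\veps^{-2}\le2\,d\Gamma(\W_0^{(n)})+C\veps^{-2}\;.
\]
This proves (\ref{eq:point}).
\end{proof}

The proof of Proposition \ref{prop:growth} needs one bound at time zero and one a priori bound at later times. In the rest of this section, $\xi$ is finite and $\psi=R\xi$.

\subsection{Fluctuations in the initial state}

\begin{lemma}[Initial Fluctuations]\label{lem:initial}
For all $y,k\in\R^3$, $|t|\le\tau$ and $2\le j\le8$,
\[
\big\|X_0\big(U(0;t)\,w_y^je^{ik\cdot x}\,U(t;0)\big)\psi\big\|\le C_\tau\jb{y}^{4n}\jb{k}\,\|\cM\xi\|\;.
\]
\end{lemma}

\begin{proof}
The argument of $X_0$ equals $B_1^*B_2$, with
\[
B_1=U(0;t)\,w_y\,U(t;0)\;,\qquad B_2=U(0;t)\,w_y^{j-1}e^{ik\cdot x}\,U(t;0)\;.
\]
By (\ref{eq:weight}) and Proposition \ref{prop:HS}, the quantity $\|B_iw^{-1}\|+\veps\|[\omega,B_i]\|_\HS$ is at most $C_\tau\jb{y}^{2n}$ for $i=1$, and at most $C_\tau\jb{y}^{2n}\jb{k}$ for $i=2$. By homogeneity, it suffices to prove that $\|X_0(A)\psi\|\le C\|\cM\xi\|$ whenever
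\[
A=B_1^*B_2\;,\qquad B_i=\widetilde B_iw\;,\qquad\|\widetilde B_i\|\le1\;,\qquad\|[\omega,B_i]\|_\HS\le\veps^{-1}\;.
\]
We decompose $A=uAu+\omega A\omega+\omega Au+uA\omega$.

\paragraph{Diagonal terms.} By (\ref{eq:R}), with $A^{\mathrm t}$ the transpose of $A$,
\[
R^*\big(d\Gamma(uAu+\omega A\omega)-\tr\,A\omega\big)R=d\Gamma(uAu)-d\Gamma(\omega A^{\mathrm t}\omega)\;.
\]
Both $A$ and $A^{\mathrm t}$ have the form $wBw$ with $\|B\|\le1$. Lemma \ref{lem:dG}, with $b=wu$ and with $b=w\omega$, bounds the contribution of these terms by $2\|\cM\xi\|$.

\paragraph{Off-diagonal terms.} From $\omega Au=\omega[\omega,B_1^*B_2]u$ we obtain
\[
\omega Au=J_1wu+\omega wJ_2\;,\qquad J_1=\omega[\omega,B_1^*]\widetilde B_2\;,\qquad J_2=\widetilde B_1^*[\omega,B_2]u\;,
\]
where $\|J_i\|_\HS\le\veps^{-1}$. Let $(e_l)$ be a real orthonormal basis. Since $J_2^*e_l$ is orthogonal to $\omega we_l$, (\ref{eq:dG}) and the anticommutation relations give
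\[
d\Gamma(\omega Au)=\sum_la^*(J_1e_l)\,a(uwe_l)-\sum_la(J_2^*e_l)\,a^*(\omega we_l)\;.
\]
By (\ref{eq:R}), $\|a(uwe_l)\psi\|=\|a(uwe_l)\xi\|$ and $\|a^*(\omega we_l)\psi\|=\|a(\omega we_l)\xi\|$. The Cauchy--Schwarz inequality in $l$ and the bound $\cM\ge\veps^{-2}$ thus imply
\begin{equation}\label{eq:offdiag}
\|d\Gamma(\omega Au)\psi\|\le2\veps^{-1}\|\cM^{1/2}\xi\|\le2\|\cM\xi\|\;.
\end{equation}
Finally, let $J=uA\omega$. The preceding argument applies also to $J^*=\omega B_2^*B_1u$. It shows that $\|J\|_\HS\le2\veps^{-1}$ and that $d\Gamma(J^*)$ satisfies (\ref{eq:offdiag}). Therefore
\[
\|d\Gamma(J)\psi\|^2=\|d\Gamma(J^*)\psi\|^2+\jb{\psi,d\Gamma(J^*J-JJ^*)\psi}\le4\|\cM\xi\|^2+\|J\|_\HS^2\|\xi\|^2\le8\|\cM\xi\|^2\;.\qedhere
\]
\end{proof}

\subsection{A priori bounds on the local number of particles}

Let $\cN_y:=d\Gamma(w_y^2)$. This is a multiplication operator, so it commutes with the interaction.

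\begin{lemma}[Local Number of Particles]\label{lem:number}
For all $y\in\R^3$, $t\in\R$ and all finite $\phi$,
\begin{equation}\label{eq:number}
\|(\cN_y+1)e^{-i\cH t/\veps}\phi\|\le e^{c|t|}\,\|(\cN_y+1)\phi\|\;.
\end{equation}
Moreover, there is $\kappa=Ce^{c\tau}\veps^{-3}$ such that, for all $y\in\R^3$ and $|t|\le\tau$, we have $\tr\,w_y^2\omega_t\le\kappa$ and
\begin{equation}\label{eq:tail}
\|\cN_y\,\chi(\cN_y>\kappa)\,\psi_t\|\le C_\tau\jb{y}^{4n}\,\|\cM\xi\|\;.
\end{equation}
\end{lemma}

\begin{proof}
We consider $t\ge0$ and set $\phi_t=e^{-i\cH t/\veps}\phi$. By (\ref{eq:TA}), $[T,w_y^2]=\veps\,w_yBw_y$ with $\|B\|\le C$. Hence $(\cN_y+1)\phi_t$ solves the Schr\"odinger equation with the source term $i\,d\Gamma(w_yBw_y)\phi_t$. Lemma \ref{lem:dG} and Gronwall's lemma give (\ref{eq:number}).

Next, let $0\le\lambda\le1$. Then
\[
e^{\lambda w_y^2}\,T\,e^{-\lambda w_y^2}-T=-\int_0^\lambda ds\,e^{sw_y^2}\,[T,w_y^2]\,e^{-sw_y^2}=\veps\,w_yB_\lambda w_y\;,\qquad\|B_\lambda\|\le c\lambda\;,
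\]
and so $e^{\lambda\cN_y}\cH e^{-\lambda\cN_y}=\cH+\veps\,d\Gamma(w_yB_\lambda w_y)$. With $\lambda_t=e^{-ct}$ and $\Psi_t=e^{\lambda_t\cN_y}\phi_t$, we find
\[
\partial_t\|\Psi_t\|^2\le2(\dot\lambda_t+c\lambda_t)\,\jb{\Psi_t,\cN_y\Psi_t}=0\;.
\]
Consequently, with $\lambda=e^{-c\tau}$,
\begin{equation}\label{eq:exp}
\|e^{\lambda\cN_y}\phi_t\|\le\|e^{\cN_y}\phi\|\qquad\text{for }0\le t\le\tau\;.
\end{equation}

By Lemma \ref{lem:density}, we can fix $\kappa_0=C\veps^{-3}\ge1$ with $\tr\,w_y^2\omega\le\kappa_0/2$ for all $y$. Set $\kappa=2\kappa_0/\lambda$. If $c$ is large enough, (\ref{eq:weight}) gives $\tr\,w_y^2\omega_t\le\kappa$. We split $\psi=\psi^{\le}+\psi^{>}$, where $\psi^{>}=\chi(\cN_y>\kappa_0)\psi$.

For $s>\kappa$ we have $se^{-\lambda s}\le\lambda^{-1}e^{-\lambda s/2}\le\lambda^{-1}e^{-\kappa_0}$. Thus, by (\ref{eq:exp}),
\[
\|\cN_y\,\chi(\cN_y>\kappa)\,e^{-i\cH t/\veps}\psi^{\le}\|\le\lambda^{-1}e^{-\kappa_0}\|e^{\cN_y}\psi^{\le}\|\le e^{c\tau}\|\psi\|\le e^{c\tau}\|\cM\xi\|\;.
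\]
On the set where $\cN_y>\kappa_0$ we have $\cN_y+1\le4(\cN_y-\tr\,w_y^2\omega)=4X_0(w_y^2)$. Thus, by (\ref{eq:number}) and Lemma \ref{lem:initial},
\[
\|\cN_y\,e^{-i\cH t/\veps}\psi^{>}\|\le4e^{c\tau}\|X_0(w_y^2)\psi\|\le C_\tau\jb{y}^{4n}\|\cM\xi\|\;.
\]
Adding the last two bounds gives (\ref{eq:tail}).
\end{proof}

\subsection{Growth of local fluctuations}

\begin{proof}[Proof of Proposition \ref{prop:growth}]
We normalize $\|\cM\xi\|=1$, so that $\|\psi\|\le1$. We consider $0\le t\le\tau$; negative times are treated in the same way. Define
\[
\cE(t):=\sup_{y,k\in\R^3}\frac{\|X_t(w_y^8\,e^{ik\cdot x})\psi_t\|}{\jb{y}^{4n}\jb{k}}\;.
\]
This function is bounded, because $\psi$ is finite and $\omega_t$ has finite rank.

Suppose that a function $f$ satisfies (\ref{eq:O}) with $\ell=16n$. The Fourier transform of $w^{-8}f=\jb{x}^{16n}f$ is $(1-\Delta)^{8n}\widehat f$, and it is integrable against $\jb{k}$. Hence $f_y=f(\cdot-y)$ is a superposition of the functions $w_y^8e^{ik\cdot x}$, and
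\begin{equation}\label{eq:super}
\|X_t(f_y)\psi_t\|\le C\jb{y}^{4n}\,\cE(t)\;.
\end{equation}
Taking $f=\cO$ and $y=0$, we see that it is enough to prove $\cE(t)\le C_\tau$.

Fix $t,y,k$, and let $F=w_y^8e^{ik\cdot x}$ and $\Pi=\chi(\cN_y\le\kappa)$. We decompose
\[
X_t(F)\psi_t=(1-\Pi)X_t(F)\psi_t+\Pi X_t(F)\psi_t=:\mathrm A+\mathrm B\;.
\]

\paragraph{Bound for the term $\mathrm A$.} The multiplication operator $X_t(F)$ satisfies $|X_t(F)|\le\cN_y+\kappa$, which is at most $2\cN_y$ on the range of $1-\Pi$. By (\ref{eq:tail}),
\begin{equation}\label{eq:A}
\|\mathrm A\|\le C_\tau\jb{y}^{4n}\;.
\end{equation}

\paragraph{Bound for the term $\mathrm B$.} Let $f=(1-\Delta)^4V$, and let $g$ be the convolution kernel of $(1-\Delta)^{-4}$. The function $f$ is even and Schwartz, so it satisfies (\ref{eq:super}). Since $\widehat g$ is a multiple of $\jb{k}^{-8}$, the function $g$ is $C^4$, and its derivatives up to order four decay faster than any power. From $V=g*f$ we get
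\[
V(x-x')=\int dy'\,g_{y'}(x)f_{y'}(x')\;,\qquad\Phi_s=\veps^3\int dy'\,g_{y'}\,\tr\,f_{y'}\omega_s\;.
\]
Let $A_s=U(s;t)FU(t;s)$. Then $i\veps\partial_sA_s=[h_s,A_s]$, and $\tr\,A_s\omega_s$ does not depend on $s$. On each sector we have
\[
\begin{split}
\big[\cH-d\Gamma(h_s),d\Gamma(A_s)\big]&=\veps^3\sum_{i\ne l}\big[V(x_i-x_l),(A_s)_i\big]-d\Gamma([\Phi_s,A_s])\\
&=\veps^3\int dy'\,\Big(d\Gamma([g_{y'},A_s])\,X_s(f_{y'})-d\Gamma([g_{y'},A_s]f_{y'})\Big)\;,
\end{split}
\]
where the last term removes the contributions with $i=l$. Differentiating $e^{-i\cH(t-s)/\veps}X_s(A_s)\psi_s$ with respect to $s$, we arrive at
\begin{equation}\label{eq:duhamel}
\begin{split}
\mathrm B={}&\Pi\,e^{-i\cH t/\veps}X_0(A_0)\psi\\
&+i\veps^2\int_0^tds\int dy'\;\Pi\,e^{-i\cH(t-s)/\veps}\Big(d\Gamma([g_{y'},A_s])\,X_s(f_{y'})-d\Gamma([g_{y'},A_s]f_{y'})\Big)\psi_s\;.
\end{split}
\end{equation}
By Lemma \ref{lem:initial}, the first term has norm at most $C_\tau\jb{y}^{4n}\jb{k}$.

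To estimate the integral, note that $\|F\|_{y,4n,1}=\|e^{ik\cdot x}\|_1\le C\jb{k}$. By (\ref{eq:egorov}), $A_s=w_y^4\widetilde A_sw_y^4$ with $\|\widetilde A_s\|_1\le C\jb{k}e^{L(t-s)}$. Since $\|w_y^3\,g_{y'}\|_{C^4}\le C\jb{y-y'}^{-6n}$, it follows from (\ref{eq:comm2}) that
\begin{equation}\label{eq:kernel}
\|w_y^{-1}[g_{y'},A_s]\,w_y^{-1}\|=\|w_y^3[g_{y'},\widetilde A_s]\,w_y^3\|\le C\veps\,\jb{k}\,e^{L(t-s)}\jb{y-y'}^{-6n}\;.
\end{equation}
The same bound holds with $[g_{y'},A_s]f_{y'}$ in place of $[g_{y'},A_s]$. We now use the projection $\Pi$. For any bounded $B$, taking the adjoint and applying Lemma \ref{lem:dG} and (\ref{eq:number}), we find
\begin{equation}\label{eq:cutoff}
\big\|\Pi\,e^{-i\cH(t-s)/\veps}\,d\Gamma(w_yBw_y)\big\|\le\|B\|\,\big\|(\cN_y+1)\,e^{i\cH(t-s)/\veps}\,\Pi\big\|\le Ce^{c\tau}\veps^{-3}\|B\|\;.
\end{equation}
When (\ref{eq:super}), (\ref{eq:kernel}) and (\ref{eq:cutoff}) are inserted in (\ref{eq:duhamel}), the powers of $\veps$ cancel. Since
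\[
\int dy'\,\jb{y-y'}^{-6n}\jb{y'}^{4n}\le C\jb{y}^{4n}\;,
\]
we obtain
\begin{equation}\label{eq:B}
\|\mathrm B\|\le\jb{y}^{4n}\jb{k}\Big(C_\tau+Ce^{c\tau}\int_0^tds\,e^{L(t-s)}\big(\cE(s)+1\big)\Big)\;.
\end{equation}

\paragraph{Conclusion.} We add (\ref{eq:A}) and (\ref{eq:B}), divide by $\jb{y}^{4n}\jb{k}$, and take the supremum over $y$ and $k$. This gives
\[
e^{-Lt}\cE(t)\le C_\tau+Ce^{c\tau}\int_0^tds\,e^{-Ls}\cE(s)\;.
\]
By Gronwall's lemma, $\cE(t)\le C_\tau\exp\big((L+Ce^{c\tau})\tau\big)$. Since $L=Ce^{c\tau}$, the right-hand side is again of the form $C_\tau$.
\end{proof}

\appendix

\section{Bound on the density of the Fermi projection}\label{app:density}

\begin{proof}[Proof of Lemma \ref{lem:density}]
Write $\theta=\theta_y$. By (\ref{eq:S}), $[T,\theta]=-\veps S\theta$. If $H\varphi=\lambda\varphi$ with $\lambda\le\mu$, then
\[
\jb{\theta\varphi,H\theta\varphi}=\lambda\|\theta\varphi\|^2-\veps\jb{\theta\varphi,S\theta\varphi}\le E\,\|\theta\varphi\|^2\;,\qquad E:=\mu+C\;.
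\]
Summing over the occupied eigenfunctions, we get $\tr\,(T+\Vx-E)\,\theta\omega\theta\le0$. Since $0\le\theta\omega\theta\le\theta^2$, this implies
\[
\tr\,(1+\Vx)\,\theta^2\omega\le\tr\,(E+1-T)_+\,\theta\omega\theta\le\frac{\|\theta\|_{L^2}^2}{(2\pi\veps)^3}\int dp\,\big(E+1-T(p)\big)_+\le C\veps^{-3}\;.
\]
The first claim follows. For any unit vector $e$, Taylor's formula gives
\[
0\le\Vx(x-e)\le\Vx(x)-e\cdot\nabla\Vx(x)+C\;,
\]
so that $|\nabla\Vx(x)|\le\Vx(x)+C$. Combined with $|\nabla\Vx(y)|\le|\nabla\Vx(x)|+C|x-y|$, this yields $(1+|\nabla\Vx(y)|)\,\theta^4\le C(1+\Vx)\,\theta^2$, which proves the second claim.
\end{proof}

\section{Proof of Lemma \ref{lem:comm}}\label{app:comm}

\paragraph{Proof of Eq.~(\ref{eq:comm1}).} By the Leibniz rule it suffices to consider $r=0$, and by Fourier transformation it suffices to consider $F(x)$. The kernel of $(1-\Delta)^{-2}$ is $\eta^2$, where $\eta(x)=(8\pi)^{-1/2}e^{-|x|/2}$. This function belongs to $H^1(\R^3)$ and has $\|\eta\|_{L^2}=1$. With $F_0=(1-\Delta)^2F$ and $\eta_y=\eta(\cdot-y)$, we therefore have
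\[
[F(x),A]=\int dy\,F_0(y)\,\big(\eta_y[\eta_y,A]+[\eta_y,A]\eta_y\big)\;.
\]
For $\varphi\in\mathfrak h$ we have $\int dy\,\|\eta_y\varphi\|^2=\|\varphi\|^2$. Moreover, $\|[e^{ik\cdot x},A]\|\le\veps|k|\,\|A\|_1$, so Plancherel's theorem in the variable $y$ gives
\[
\int dy\,\|[\eta_y,A]\varphi\|^2=\int dk\,|\widehat\eta(k)|^2\,\|[e^{ik\cdot x},A]\varphi\|^2\le\veps^2\,\|\nabla\eta\|_{L^2}^2\,\|A\|_1^2\,\|\varphi\|^2\;.
\]
The same holds for $A^*$. By the Cauchy--Schwarz inequality, $\|[F(x),A]\|\le C\veps\|F_0\|_\infty\|A\|_1$.

\paragraph{Proof of Eq.~(\ref{eq:comm2}).} Apply (\ref{eq:comm1}) to both commutators on the right-hand side of
\[
\theta_y^j[F,A]\theta_y^j=[\theta_y^jF,A]\,\theta_y^j-[\theta_y^j,A]\,\theta_y^jF\;.
\]

\paragraph{Proof of Eq.~(\ref{eq:comm3}).} By the Leibniz rule and (\ref{eq:comm1}), we can again take $r=0$. We start from
\[
T(p)-1=\frac1{2\sqrt\pi}\int_0^\infty ds\,s^{-3/2}e^{-s}\big(1-e^{-sp^2}\big)
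\]
and write $e^{-sp^2}$ as the average of $\cos(v\cdot p)$ over a centered Gaussian $v$ with covariance $2s$. This gives
\[
T(p)=1+\int\nu(dv)\,\big(1-\cos(v\cdot p)\big)
\]
for a positive measure $\nu$ with $\int\nu(dv)\,|v|^2=3$. Expanding $e^{\pm iv\cdot P}Ae^{\mp iv\cdot P}$ to first order in $v$, we find
\[
\big\|[\cos(v\cdot P),A]+[v\cdot P,A]\sin(v\cdot P)\big\|\le C\veps^2|v|^2\|A\|_2\;.
\]
Since $\nabla T(p)=\int\nu(dv)\,v\sin(v\cdot p)$, integration against $\nu$ yields
\[
\big\|[T,A]-[P,A]\cdot\nabla T(P)\big\|\le C\veps^2\|A\|_2\;.
\]
The claim follows from $|\nabla T|\le1$. \qed

\end{document}
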